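\documentclass[11pt]{amsbook}
\usepackage{amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollaryE}{Corollary E}
\newtheorem*{theoremF}{Theorem F}
\newtheorem{Theorem}{Theorem}[chapter]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wT}{\widetilde{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\frontmatter
\title{Higher Associativity and Universal Properties of Anick Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\geqslant5$ we prove that every Anick space is an $A_{p-1}$-space, and that
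in general it is not an $A_p$-space. We then determine the $H$-maps from an
Anick space to a homotopy-Abelian $H$-space. A map on the bottom Moore space
always extends, but not always as an $H$-map. The obstruction vanishes when the
target is an $A_4$-space, and an extension that is an $A_3$-map is unique. None
of these results needs a torsion hypothesis on the target.
\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

\section{Statement of Results}

Fix a prime $p\geqslant5$ and integers $n,r\geqslant1$, and localize at $p$. Anick's space
$T=T_{2n-1}(p^r)$ is the total space of a fibration
\[
S^{2n-1}\to T\to\Omega S^{2n+1}
\]
whose connecting map has degree $p^r$. Its two bottom cells form the Moore space
$P^{2n}=P^{2n}(p^r)$. Gray \cite{Gra17} gave $T$ a multiplication that is
\emph{homotopy-Abelian}, that is, homotopy associative and homotopy commutative.
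We use this multiplication throughout. In Stasheff's hierarchy, homotopy
associativity is the condition $A_3$.

\begin{theoremA}
For all $n$ and $r$, the multiplication on $T$ extends to an $A_{p-1}$-structure.
If $n$ divides none of the numbers $p^i(p-1)$, then no multiplication on $T$
extends to an $A_p$-structure.
\end{theoremA}

For a homotopy-Abelian $H$-space $Z$, write $[T,Z]_H$ for the group of homotopy
classes of $H$-maps. Following Gray, put
\[
p_k(Z)=p^{r+k-1}\pi_{2np^k-1}(Z;\ZZ/p^{r+k}).
\]

\begin{theoremB}
For every homotopy-Abelian $H$-space $Z$ there is an exact sequence
\[
0\to\prod_{k\geqslant1}p_k(\Omega Z)\to[T,Z]_H\to[P^{2n},Z]
\xrightarrow{\ \Phi\ }\prod_{k\geqslant1}p_k(Z).
\]
The middle map is restriction, and $\Phi$ is a homomorphism natural for $H$-maps
in $Z$.
\end{theoremB}

\begin{theoremC}
If the multiplication on $Z$ extends to an $A_4$-structure, then $\Phi=0$. Thus
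every map from $P^{2n}$ to a homotopy commutative $A_4$-space, and in particular
to a homotopy commutative loop space, extends to an $H$-map on $T$.
\end{theoremC}

One cannot replace $A_4$ by $A_3$. The next result gives a universal example for
the obstruction.

\begin{theoremD}
There is a homotopy-Abelian multiplication on
\[
\wT=T\times\prod_{k\geqslant1}S^{2np^k-1}\{p^{r+k}\}
\]
such that every map from $P^{2n}$ to a homotopy-Abelian $H$-space extends to an
$H$-map on $\wT$. Every component of $\Phi$ is nonzero on the inclusion
$P^{2n}\to\wT$. In particular, this inclusion does not extend to an $H$-map on $T$.
\end{theoremD}

\begin{corollaryE}
Every map from $P^{2n}$ to a homotopy-Abelian $H$-space extends to a map on $T$.
\end{corollaryE}

Uniqueness is recovered by asking for one more homotopy on the map.

\begin{theoremF}
Give $T$ the $A_3$-form constructed for Theorem~A, and give the homotopy-Abelian
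$H$-space $Z$ any $A_3$-form. Two $A_3$-maps $T\to Z$ that are homotopic on $P^{2n}$
are homotopic as maps. If $Z$ is the loop space of an $H$-space, then restriction
is a bijection from the homotopy classes of maps $T\to Z$ admitting an $A_3$-form
to $[P^{2n},Z]$.
\end{theoremF}

We do not decide which of the exceptional values of $n$ in Theorem~A allow an
$A_p$-structure. The value $n=1$ does, since $T_1(p^r)$ is a double loop space
\cite[Appendix]{Gra17}.

\section{History}

The fibration above was suggested by the exponent theorem of Cohen, Moore and
Neisendorfer \cite{CMN79}. It was built by Anick \cite{Ani93}, and more simply by
Gray and Theriault \cite{GT10}. Gray conjectured in \cite{Gra93} that $T$ is
homotopy-Abelian and that maps from $P^{2n}$ to homotopy-Abelian $H$-spaces extend
uniquely to $H$-maps. Anick and Gray \cite{AG95} obtained extensions, as maps, when
all the groups $p_k(Z)$ vanish. The full universal property was asserted in
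\cite{The01}, but Gray \cite{Gra12} showed that uniqueness fails for certain
Eilenberg--MacLane spaces.

The closest earlier work is Gray's memoir \cite{Gra17}. Besides constructing the
multiplication, it expresses $[T,Z]_H$ as the inverse limit of a tower that begins
with $G_0(Z)=[P^{2n},Z]$ and satisfies exact sequences
\begin{equation}\label{tower}
0\to p_k(\Omega Z)\to G_k(Z)\to G_{k-1}(Z)\xrightarrow{\ \beta\ }p_k(Z).
\end{equation}
Existence of an $H$-extension follows when the $p_k(Z)$ vanish, and is also proved
there for loop spaces of $H$-spaces \cite[7.33]{Gra17}. Whether $\beta$ is ever
nonzero is left open. We show that it can be nonzero for each $k$, so the
existence half of the original conjecture fails too. Theorem~B replaces the tower
by one obstruction defined on $[P^{2n},Z]$ and determines the kernel of
restriction. Corollary~E removes the torsion hypothesis of \cite{AG95} for
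homotopy-Abelian targets.

At $p=3$, homotopy associativity of $T$ is tied to the Kervaire invariant problem
\cite{Gra17,Ame20}. For $p\geqslant5$ we know of no earlier result giving more than
homotopy associativity for general $n$.

\section{Outline of Methods}

We work with the cochain complex $[T^{\wedge\bullet},Z]$, whose $1$-cocycles are
the $H$-maps. Chapter~\ref{ch2} computes enough of its cohomology with
Eilenberg--MacLane coefficients, and Chapter~\ref{ch3} deduces Theorem~A.

The main argument is in Chapter~\ref{ch4}. The obstruction groups have exponent
$p$, while an obstruction that satisfies two further coherence conditions is
divisible by $p^r$. To supply these conditions we replace a map $T\to Z$ by its
graph and change the higher homotopies of $T\times Z$. The remaining theorems are
proved in Chapter~\ref{ch5}.

Several tools are borrowed. We use the $A_\ell$-forms of Stasheff \cite{Sta63} and
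Iwase--Mimura \cite{IM89}. The treatment of their obstructions as Hochschild
cocycles follows the stable theory of Robinson \cite{Rob89} and Angeltveit
\cite{Ang08}. Twisting a multiplication by a cocycle is classical \cite{Zab76}.
The comparison in \ref{algebra} is the usual one for resolutions relative to a
projective class \cite{Chr98}. The $1$-cocycles found there are the primitives of
\cite[5.2]{Gra12}, and the map $\theta$ in \ref{realize} is modelled on
\cite[7.30]{Gra17}.

\section{Conventions and Notation}

$H$-spaces are connected, $p$-local, of CW type, and have strict units. A loop space
used as a target is replaced by its base point component. The letter $Z$ denotes a
homotopy-Abelian $H$-space, written additively. Its homotopy groups are $\pi_j$ and
its Postnikov sections are $Z_j$. The $j$-skeleton of $Y$ is $Y^{(j)}$. We take $T$
to be a CW complex of finite type with one vertex. Infinite products of spaces of
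increasing connectivity are given the weak topology.

We write $T_{2a}(p^t)=S^{2a+1}\{p^t\}$ for the fiber of the degree $p^t$ map, so that
$T_d(p^t)$ contains $P^{d+1}(p^t)$ for every $d\geqslant1$. When $k$ has been fixed we put
\[
m=np^k,\qquad N=r+k.
\]
Finally, $\cD$ is the derived category of $\ZZ_{(p)}$, and $\pi$ is a
$\ZZ_{(p)}$-module. An object of $\cD$ with finite total homology is called
\emph{finite}. It is a sum of objects $\Sigma^d\ZZ/p^t$.

\chapter{The Bar Complex}\label{ch2}

After listing the known results we need, we introduce the complex $C^\bullet(Z)$
and its Postnikov filtration. The main calculation is \ref{algebra}. In the last
section we lift the cocycles found there to spaces of small exponent.

\section{Properties of $T$}

\begin{Theorem}[\cite{Gra17,GT10,Nei83,Gra93}]\label{facts}\mbox{}
\begin{enumerate}
\item[(a)] $T_d(p^t)$ is homotopy-Abelian and its $p^t$-th power map is null.
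\item[(b)] For $d$ even, restriction $[T_d(p^t),Z]_H\to[P^{d+1}(p^t),Z]$ is bijective.
\item[(c)] $H_*(T;\ZZ/p)=\ZZ/p[v]\otimes\Lambda(u)$, with $u,v$ primitive of degrees
$2n-1,2n$. The reduced integral homology of $T$ is $\ZZ_{(p)}/wp^r$ in degree
$2nw-1$ for $w\geqslant1$, and is zero otherwise.
\item[(d)] $\Sigma^2T$ and $\Sigma T\wedge T$ are wedges of Moore spaces, and
$P^{2n+1}$ is a retract of $\Sigma T^{(2n+1)}$.
\item[(e)] There is an $H$-map $E\colon T\to\Omega T_{2n}(p^r)$ that extends the inclusion
of $P^{2n}$ and induces isomorphisms on homotopy groups in degrees
$\leqslant2np-4$.
\end{enumerate}
\end{Theorem}

Parts (a) and (b) are in \cite[Theorem A, Corollary D]{Gra17} for $d$ odd and in
\cite{Nei83,Gra93} for $d$ even. For (c)--(e) see \cite[2.14]{Gra17}. In (e) one
may take any $H$-extension supplied by \cite[Theorem B]{Gra17}: below degree
$2np-2$ both Pontrjagin rings are free commutative on $u$ and $v$.

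The defining fibrations, and the vanishing of the positive stems below $2p-3$ on
odd spheres, give
\begin{equation}\label{low}
\pi_dT_d(p^t)=\ZZ/p^t,\qquad\pi_jT_d(p^t)=0\quad(j<d\ \text{or}\ d<j\leqslant d+3).
\end{equation}

\section{Cochains}

The groups $[T^s,Z]$ form a cochain complex of $\ZZ_{(p)}$-modules with
\begin{multline*}
(\delta a)(x_0,\dots,x_s)=a(x_1,\dots,x_s)
+\sum_{i=1}^s(-1)^ia(\dots,x_{i-1}x_i,\dots)\\
+(-1)^{s+1}a(x_0,\dots,x_{s-1}).
\end{multline*}
Because $\Sigma T^s$ splits, the normalized subcomplex is
$C^s(Z)=[T^{\wedge s},Z]$, $s\geqslant1$. The words \emph{cocycle} and
\emph{coboundary} refer to $\delta$ unless another complex is named. The
$1$-cocycles are the $H$-maps.

For $1\leqslant i\leqslant s\leqslant4$ the Eulerian idempotents
$\varepsilon_s^{(i)}\in\ZZ[1/s!][\Sigma_s]$ are orthogonal, have sum $1$, and commute
with the Hochschild differential of any commutative monoid \cite[4.5, 6.4]{Lod92}.
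Here $\varepsilon_s^{(i)}=0$ for $i>s$, and $\varepsilon_s^{(s)}$ is the
antisymmetrizer. A cochain fixed by $\varepsilon_s^{(i)}$ has \emph{type} $i$. A
$2$-cochain has type $1$ exactly when it is symmetric.

A symmetric cocycle $z\in C^2(Z)$ defines a homotopy-Abelian $H$-space
$T\times_zZ$, with product
\[
(x,a)(x',a')=(xx',\,a+a'+z(x,x')).
\]
The map $(1,-f)\colon T\to T\times_zZ$ is an $H$-map exactly when $\delta f=z$. If
$g\colon Z\to Z'$ is an $H$-map, then $(x,a)\mapsto f(x)+g(a)$ is an $H$-map
$T\times_zZ\to Z'$ exactly when $\delta f=gz$.

\begin{lemma}\label{post}
We have $C^s(Z)=\varprojlim C^s(Z_j)$, and the sequences
\[
0\to\widetilde H^j(T^{\wedge s};\pi_j)\to C^s(Z_j)\to C^s(Z_{j-1})
\]
are exact. The map $C^s(Z)\to C^s(Z_j)$ is onto if $s=2$, or if $Z$ is the loop
space of an $H$-space.
\end{lemma}

\begin{proof}
For a Moore space $P$ and a simply connected space $B$, the map
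$[P,B]\to[P,B_{j+1}]$ is onto. Indeed either $\dim P\leqslant j+2$ or the target is
trivial. An $H$-space $W$ is a retract of $\Omega\Sigma W$. Hence $[Y,W]\to[Y,W_j]$
is onto whenever $\Sigma Y$ is a wedge of Moore spaces. By \ref{facts}(d) this
applies to $Y=T\wedge T$ and to $Y=\Sigma T^{\wedge s}$. The last case gives both the
injectivity on the left and the vanishing of $\varprojlim^1$.
\end{proof}

If the image of $x\in C^s(Z)$ in $C^s(Z_j)$ is a class
$y\in\widetilde H^j(T^{\wedge s};\pi_j)$, we call $y$ the \emph{leading term} of $x$.

\section{Eilenberg--MacLane Coefficients}

Let $M\in\cD$ be the reduced chain complex of $T$. Then $M=\bigoplus M_w$, where
$M_w=\Sigma^{2nw-1}\ZZ_{(p)}/wp^r$, and we call $w$ the \emph{weight}. The homology of
$M_a\otimes M_b$ lies in degrees $2n(a+b)-2$ and $2n(a+b)-1$, so this object has no
nonzero map to $M_w$ unless $w=a+b$. Thus the product preserves weight.

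Let $B^w_s$ be the part of $M^{\otimes s}$ of weight $w$. Its cells may be taken in
dimensions from $2nw-s$ to $2nw$. With the bar differential $\partial$, we have
\[
\widetilde H^j(T^{\wedge\bullet};\pi)=\bigoplus_w\Hom_\cD(B^w_\bullet,\Sigma^j\pi).
\]

We use the Koszul property of a free graded commutative $\ZZ/p$-algebra on a space
$V$. In word length $l$, its normalized bar complex has homology only in degree
$s=l$, and this homology is the space of antisymmetric tensors in $V^{\otimes s}$.

\begin{lemma}\label{small}
If $p^r\pi=0$ and $j>(2n-1)s+1$, then $\widetilde H^j(T^{\wedge\bullet};\pi)$ is exact
in degree $s$.
\end{lemma}

\begin{proof}
The complex is $\Hom(\widetilde H_j(T^{\wedge\bullet};\ZZ/p^r),\pi)$. The groups
$\widetilde H_j(T^{\wedge\bullet};\ZZ/p^r)$ form a bounded complex of free
$\ZZ/p^r$-modules. It is chain homotopy equivalent to a minimal one, whose ranks
are the ranks of its mod $p$ homology. By the Koszul property, these vanish in degree
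$s$ unless $j=(2n-1)s$ or $(2n-1)s+1$.
\end{proof}

Write $\cE^h$ for the $h$-th page of the homology Bockstein spectral sequence.

\begin{lemma}\label{bock}
Let $X_\bullet$ be a chain complex of finite objects of $\cD$, zero in degrees
$\leqslant0$. Suppose $\cE^h(X_\bullet)$ is exact in degrees $\leqslant4$ for all
$h\leqslant t$. Then so are $H_*(X_\bullet;\ZZ/p^t)$ and $H^*(X_\bullet;\pi)$, provided
$p^t\pi=0$. If the hypothesis holds for every $t$, then $\pi$ may be arbitrary.
\end{lemma}

\begin{proof}
For $h<t$, let $I^h$ and $K^h$ be the image and kernel of the Bockstein on
$\cE^h(X_\bullet)$. There are exact sequences of complexes
\[
0\to K^h\to\cE^h\to I^h\to0,\qquad0\to I^h\to K^h\to\cE^{h+1}\to0.
\]
For $s\leqslant4$, they show that $H_s(I^h)$ injects into $H_{s-1}(K^h)$, which is a
quotient of $H_{s-1}(I^h)$. By induction $I^h$ is exact in these degrees.

The filtration of $\ZZ/p^t$ by powers of $p$ refines to a finite natural filtration
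of $H_*(-;\ZZ/p^t)$. Its quotients are shifts of $\cE^t$ and of the $I^h$ with $h<t$.
This proves the assertion for homology.

Dualizing gives the cohomology assertion for $\pi=\ZZ/p^t$, and likewise for smaller
cyclic groups. Sums and filtered colimits give all the torsion cases. Finally,
$H^j(X;\ZZ_{(p)})=H^{j-1}(X;\ZZ/p^\infty)$ for finite $X$.
\end{proof}

\begin{proposition}\label{algebra}
Consider the part of $\widetilde H^j(T^{\wedge\bullet};\pi)$ of type $i\leqslant3$ and
weight $w$.
\begin{enumerate}
\item[(a)] Every cocycle of degree $s\leqslant4$ is a coboundary unless $w=ip^k$ for
some $k\geqslant0$. The same holds if $w=ip^k$, $k\geqslant1$ and $p^{r+k-1}\pi=0$.
\item[(b)] Let $w=ip^k$ and $s\leqslant3$. There are finitely many cocycles
\[
\kappa_\lambda\in H^{d_\lambda}(T^{\wedge s};\ZZ/p^{t_\lambda}),\qquad
t_\lambda\leqslant r+k,
\]
of type $i$ and weight $w$, such that every cocycle of degree $s$ is cohomologous
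to $\sum y_\lambda\kappa_\lambda$ for some
$y_\lambda\colon\Sigma^{d_\lambda}\ZZ/p^{t_\lambda}\to\Sigma^j\pi$.
\item[(c)] Let $i=1$, $w=p^k$ and $k\geqslant1$. The $1$-cocycles are the elements of
$p^{N-1}\Hom_\cD(M_w,\Sigma^j\pi)$. For $s=2$, a single cocycle
\[
\gamma_k\in H^{2m-2}(T\wedge T;\ZZ/p^N)
\]
suffices in \textup{(b)}. It satisfies $p\gamma_k=0$, and $y\gamma_k$ is a coboundary
if and only if $p^{N-1}y=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X_s=\varepsilon_s^{(i)}B_s^w$ for $s\leqslant4$, and $X_5=B_5^w$ with differential
$\varepsilon_4^{(i)}\partial$. With $l=\max(h-r,0)$, \ref{facts}(c) gives
\[
\cE^h(T)=\ZZ/p[v^{p^l}]\otimes\Lambda(uv^{p^l-1}).
\]
The Koszul property shows that $\cE^h(X_\bullet)$ is exact in degree $s\leqslant4$ unless
$s=i$ and $w=ip^l$. Part (a) now follows from \ref{bock}.

If $w=i$, then $X_s=0$ for $s\ne i$ and $p^rX_i=0$. The projections onto the cyclic
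summands of $X_i$ give (b).

Suppose $w=ip^k$ with $k\geqslant1$, so that $N\geqslant2$. Call a finite object
\emph{small} if $p^{N-1}$ annihilates it. In a sum of positive weights equal to $w$,
some term is not divisible by $p^{k+1}$. If there are more than $i$ terms, some term
is not divisible by $p^k$. Hence $p^NX_i=0$, and $X_s$ is small for $s>i$. By
\ref{bock}, $\Hom_\cD(S,X_\bullet)$ is exact in degrees $\leqslant4$ for small $S$.

Form the triangle
\[
\Sigma^{-1}X_i\xrightarrow{\ b\ }Y\xrightarrow{\ a\ }X_i\xrightarrow{\ p^{N-1}\ }X_i.
\]
The object $Y$ is small. For small $S$, the triangle gives short exact sequences
on applying $\Hom_\cD(S,-)$. So the complex
\[
R_\bullet\colon\qquad X_i\xleftarrow{\ a\ }Y\xleftarrow{\ ba\ }\Sigma^{-1}Y
\xleftarrow{\ ba\ }\Sigma^{-2}Y\leftarrow\cdots,
\]
beginning in degree $i$, also becomes exact under $\Hom_\cD(S,-)$.

Thus $X_\bullet$ and $R_\bullet$ are both resolutions of $X_i$ by small objects,
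through degree $4$. Successive lifting extends the identity of $X_i$ to chain maps
in both directions through degree $4$. It also gives homotopies from their
composites to the identities through degree $3$. It therefore suffices to prove
(b) and (c) for $R_\bullet$.

There is a map $\gamma\colon Y\to\Sigma^{-1}X_i$ with
\[
\gamma b=p^{N-1},\qquad p\gamma=0.
\]
We define it one summand of $X_i$ at a time, as zero on the small summands. For a
summand $\Sigma^d\ZZ/p^N$, project the cone of $p^{N-1}$ onto its bottom homology
group $\ZZ/p^{N-1}$, and follow by $1\mapsto p^{N-1}$. This last homomorphism is
defined because $2N-2\geqslant N$. Since $p^{N-1}a=0$, the map $\gamma$ is a cocycle.

In degree $i$, the cocycles are the maps $z$ with $za=0$. By the triangle these are
the multiples of $p^{N-1}$. In a higher degree, a cocycle satisfies $zba=0$, so
$zb=p^{N-1}y$ for some $y$. Then $(z-y\gamma)b=0$, and
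\[
z=y\gamma+xa
\]
for some $x$. In degree $i+1$ the term $xa$ is a coboundary, and $y\gamma$ is a
coboundary exactly when $y\gamma b=p^{N-1}y$ vanishes. In degree $i+2$, both
$\gamma$ and $a$ are cocycles. The targets of $p^{N-1}$, $\gamma$ and $a$ are shifts
of $X_i$, which is annihilated by $p^N$. This proves (b). For (c), note that
$X_1=M_w=\Sigma^{2m-1}\ZZ/p^N$.
\end{proof}

We record two consequences. For $j>2n$, nonzero $1$-cocycles occur only when
$j=2np^k-1$ or $2np^k$, with $k\geqslant1$. Nonzero symmetric cohomology classes of
degree $2$ occur only when $j=2np^k-2$ or $2np^k-1$, with $k\geqslant1$. All of these
elements have order $p$.

\section{Lifting Cocycles}

\begin{lemma}\label{lift}
Suppose $Z$ is $(d-1)$-connected, $p^{r+k}\pi_*=0$, and $\pi_j=0$ for
$d<j\leqslant d+3$. Let $s\leqslant3$, and assume that $s=2$ or that $Z$ is the loop space
of an $H$-space. Then every cocycle $\kappa\in H^d(T^{\wedge s};\pi_d)$ of type $i$
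and weight $ip^k$ is the leading term of a cocycle of type $i$ in $C^s(Z)$.
\end{lemma}

\begin{proof}
We may assume $\kappa\ne0$, so $d+3\geqslant2nip^k$. Suppose $\kappa$ has been lifted
to a cocycle of type $i$ in $C^s(Z_{j-1})$, and that $\pi_j\ne0$. By \ref{post} it
lifts to a cochain of type $i$ in $C^s(Z_j)$. The coboundary of this cochain is a
cocycle in $H^j(T^{\wedge(s+1)};\pi_j)$. Since $j>d+3$, only weights greater than
$ip^k$ occur. By \ref{algebra}(a) the cochain can be corrected to a cocycle. Pass
to the limit.
\end{proof}

Put $U_k=T_{2np^k-2}(p^{r+k})=S^{2np^k-1}\{p^{r+k}\}$. By \eqref{low} and
\ref{lift}, we may fix symmetric cocycles
\[
c_k\in C^2(U_k)\quad\text{with leading term }\gamma_k.
\]
We define
\[
\wT=T\times_c\prod_{k\geqslant1}U_k,\qquad c=(c_k).
\]

The following observation realizes the coefficient maps in \ref{algebra}(b). A
morphism $y\colon\Sigma^d\ZZ/p^t\to\Sigma^j\pi_j$ vanishes unless $j=d$ or $d+1$.
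In those cases it is a class in $H^j(P^{d+1}(p^t);\pi_j)$. Its image in
$[P^{d+1}(p^t),Z_j]$ lifts to a map $\bar y\colon P^{d+1}(p^t)\to Z$.

\begin{lemma}\label{lead}
Let $V$ be a $(d-1)$-connected homotopy-Abelian $H$-space with $\pi_{d+1}V=0$, and
let $P^{d+1}(p^t)\to V$ induce an isomorphism on $\pi_d$. Suppose $g\colon V\to Z$
extends $\bar y$, and $x\in C^s(V)$ has leading term
$\kappa\in H^d(T^{\wedge s};\ZZ/p^t)$. Then $gx$ has leading term $y\kappa$.
\end{lemma}

\begin{proof}
The map $P^{d+1}(p^t)\to V$ is $(d+1)$-connected, so maps $V\to Z_j$ are determined
by their restrictions. The image of $g$ in $[V,Z_j]$ is therefore the composite
$V\to K(\ZZ/p^t,d)\xrightarrow{y}K(\pi_j,j)\to Z_j$.
\end{proof}

\chapter{Higher Associativity}\label{ch3}

We recall the obstructions to constructing $A_\ell$-forms and verify the identities
that they satisfy. Theorem~A then follows by comparing $T$ with the loop space
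$\Omega T_{2n}(p^r)$.

\section{The Obstruction Cochains}

Let $K_s$ be the associahedron, of dimension $s-2$, and $J_s$ the multiplihedron, of
dimension $s-1$ \cite{Sta63,IM89}. An $A_\ell$-form on $X$ is a family
$\mu_s\colon K_s\times X^s\to X$ for $2\leqslant s\leqslant\ell$. On a facet
$K_{s-t+1}\times K_t$, the map $\mu_s$ is a composite of $\mu_{s-t+1}$ and $\mu_t$.

An $A_\ell$-form on $f\colon X\to Z$ is a family $f_s\colon J_s\times X^s\to Z$ for
$1\leqslant s\leqslant\ell$, with $f_1=f$. The facets of $J_s$ are of two kinds:
\begin{itemize}
\item on an \emph{inner} facet $J_{s-t+1}\times K_t$, we have
$f_s=f_{s-t+1}(\dots,\mu_t,\dots)$;
\item on an \emph{outer} facet $K_t\times J_{s_1}\times\dots\times J_{s_t}$, with
$t\geqslant2$, we have $f_s=\mu_t(f_{s_1},\dots,f_{s_t})$.
\end{itemize}
When a coordinate is the base point, the values of $\mu_s$ and $f_s$ are prescribed
by the lower forms. We orient the polytopes so that their cellular boundary formulas
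are the identities for $A_\infty$-algebras and their morphisms.

Let $X$ and $Z$ be homotopy-Abelian, and write $C^s(X;Z)=[X^{\wedge s},Z]$. Every
component of $\Map_*(X^s,Z)$ is simple, and translation identifies its $q$-th homotopy
group with $[X^s,\Omega^qZ]$. Restriction to the fat wedge is onto on these groups,
with kernel $C^s(X;\Omega^qZ)$. The same holds over skeleta, since the splitting of
$\Sigma X^s$ respects them. Consequently the base point conditions cause no extra
obstructions. In particular, $X$ has an $A_3$-form and an $H$-map has an $A_2$-form.

Let $s\geqslant3$. Suppose $X$ and $Z$ have $A_s$-forms and $f$ has an $A_{s-1}$-form.
The maps prescribed on $\partial K_{s+1}$ and $\partial J_s$ give the obstructions
\[
o_{s+1}(X)\in C^{s+1}(X;\Omega^{s-2}X),\qquad e_s(f)\in C^s(X;\Omega^{s-2}Z)
\]
to defining $\mu_{s+1}$ and $f_s$.

\begin{lemma}\label{obs}\mbox{}
\begin{enumerate}
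\item[(a)] $\delta o_{s+1}(X)=0$ and
$\delta e_s(f)=\pm f_*o_{s+1}(X)\pm f^*o_{s+1}(Z)$.
\item[(b)] Altering $\mu_s$ on $X$, or on $Z$, by a cochain $a$ changes the
corresponding $o_{s+1}$ by $\pm\delta a$. It changes $e_s(f)$ by $\pm f_*a$, or by
$\pm f^*a$, respectively.
\item[(c)] Altering $f_{s-1}$ by $a\in C^{s-1}(X;\Omega^{s-2}Z)$ changes $e_s(f)$ by
$\pm\delta a$.
\end{enumerate}
For partially defined forms, these identities hold over any skeleton on which the
maps involved are defined.
\end{lemma}

\begin{proof}
The given forms define a map from the $(s-2)$-skeleton of $K_{s+2}$ to
$\Map_*(X^{s+2},X)$. Its obstruction cochain vanishes on the boundary of the top
cell. The only facets that contribute are those with factors $K_{s+1}$ and $K_2$.
They give the faces of $o_{s+1}$, with alternating signs.

Apply the same argument to $J_{s+1}$. The facets containing a factor $J_s$ give
$\delta e_s$. The two facets containing $K_{s+1}$ give the other terms in (a).

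An alteration affects only the facets that contain the altered factor. These are
the facets of $K_{s+1}$ and $J_s$ containing $K_s$ in (b), and the facets of $J_s$
containing $J_{s-1}$ in (c). Adding their contributions gives the formulas.
\end{proof}

\section{Proof of Theorem A}

\begin{proposition}\label{Ap}
The multiplication on $T$ extends to an $A_{p-1}$-form for which
$E\colon T\to L=\Omega T_{2n}(p^r)$ is an $A_{p-2}$-map.
\end{proposition}

\begin{proof}
Let $3\leqslant s\leqslant p-2$ and $q=s-2$. We first show that
\[
E_*\colon H^t\bigl(C^\bullet(\Omega^qT)\bigr)\to H^t\bigl(C^\bullet(\Omega^qL)\bigr)
\]
is bijective for $t=s$ and injective for $t=s+1$.

Put $h=2np-4-q$. By \ref{facts}(e), $E$ induces an equivalence on the $h$-th
Postnikov sections of these loop spaces. Let $Z$ be either of them. By \ref{post},
$C^\bullet(Z)\to C^\bullet(Z_h)$ is onto. Its kernel has a complete filtration with
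quotients $\widetilde H^j(T^{\wedge\bullet};\pi_j)$, $j>h$. We have $p^r\pi_j=0$, and
$s+1\leqslant p-1$ implies
\[
h\geqslant(2n-1)(s+1)+1.
\]
By \ref{small} and successive approximation, the kernel is exact in degrees
$\leqslant s+1$. The assertion follows.

Now suppose $T$ has an $A_s$-form and $E$ an $A_{s-1}$-form. This holds for $s=3$.
Since $o_{s+1}(L)=0$, \ref{obs}(a) shows that $o_{s+1}(T)$ is a cocycle whose image
under $E_*$ is a coboundary. So it is a coboundary, and we can alter $\mu_s$ to make
it zero.

Then $e_s(E)$ is a cocycle, and hence has the form $E_*a+\delta a'$ with
$\delta a=0$. Alter $\mu_s$ by $\pm a$ and $E_{s-1}$ by $\pm a'$. This makes $e_s(E)$
zero and leaves $o_{s+1}(T)$ zero. We obtain an $A_{s+1}$-form on $T$ and an
$A_s$-form on $E$, which completes the induction.
\end{proof}

\begin{proposition}
If some multiplication on $T$ extends to an $A_p$-form, then $n$ divides $p^i(p-1)$
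for some $i\geqslant0$.
\end{proposition}

\begin{proof}
Assume $n\geqslant2$, and use mod $p$ coefficients. The coalgebra $H_*(T)$ does not
depend on the multiplication. Its primitives have degrees $2n-1$ and $2np^k$,
$k\geqslant0$. In the new Pontrjagin ring, $u^2$ and $[u,v]$ are primitive and hence
zero. So there is a Hopf algebra map $\ZZ/p[v]\otimes\Lambda(u)\to H_*(T)$. Below
degree $2np$ it is injective on primitives, and therefore an isomorphism.

Consider the bar spectral sequence of the $p$-th projective space of $T$
\cite{Sta63}. By the Koszul property, through total degree $2np$ its second page
lies in degrees congruent to $0$ or $1$ modulo $2n$. In particular the cycle
$[u|\cdots|u]$ of length $p$ survives. If $x$ is the bottom cohomology class, of
degree $2n$, then $x^p$ is nonzero on this cycle. Thus $\mathcal P^nx\ne0$.

The reduced powers are generated by the $\mathcal P^{p^i}$, so
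$\mathcal P^{p^i}x\ne0$ for some $p^i\leqslant n$. The degree $2n+2p^i(p-1)$ is even and
at most $2np$. It must therefore be divisible by $2n$.
\end{proof}

This proves Theorem~A. From now on $T$ carries the form of \ref{Ap}, deformed to be
cellular. Note that $p-1\geqslant4$.

\chapter{Partial Forms}\label{ch4}

Obstructions to extending an $A_\ell$-map over one more skeleton form a cocycle on
a truncated bar construction. We show that such cocycles restrict trivially two
stages down. We then arrange that the graph of a partial $H$-map is a partial
$A_\ell$-map.

\section{Divisibility}

Let $\overline C$ be the complex of cellular chains of $T$ in positive dimensions.
For $\ell\leqslant4$ put
\[
D_\ell=\bigoplus_{s=1}^\ell[J_s]\otimes\overline C^{\otimes s}.
\]
The differential is the cellular boundary in $J_s\times T^s$, with inner facets
pushed forward by the $\mu_t$ and outer facets discarded. Up to a shift, $D_\ell$ is
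the bar construction of $\overline C$, truncated at length $\ell$. We have
$D_s/D_{s-1}\simeq\Sigma^{s-1}M^{\otimes s}$. The first differential in the
cohomology spectral sequence of this filtration is $\pm\delta$.

\begin{lemma}\label{div}
Let $d>2n$.
\begin{enumerate}
\item[(a)] The restriction $H^d(D_3;\pi)\to H^d(D_1;\pi)$ is zero.
\item[(b)] A symmetric class $z\in H^{d-1}(T\wedge T;\pi)=H^d(D_2/D_1;\pi)$ that
extends to $D_4/D_1$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for $s\leqslant3$ and $d>2ns$,
\begin{equation}\label{divis}
\operatorname{im}\bigl(H^d(D_{s+1};\pi)\to H^d(D_s;\pi)\bigr)\subset p^rH^d(D_s;\pi).
\end{equation}
Suppose first that $p^r\pi=0$. By \ref{small}, the second page of the spectral
sequence for $D_{s+1}$ vanishes in total degree $d$ and filtrations $\leqslant s$. So
the restriction is zero. In general, the cone of $p^r$ on $\pi$ is
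$\pi/p^r\oplus\Sigma\,\pi[p^r]$, where $\pi[p^r]$ is the kernel of $p^r$. Hence there
is an exact sequence, natural in $D$,
\[
H^d(D;\pi)\xrightarrow{p^r}H^d(D;\pi)\to H^d(D;\pi/p^r)\oplus H^{d+1}(D;\pi[p^r]).
\]
The claim follows from the first case.

(a) A class on $D_1$ extends to $D_2$ exactly when it is a $1$-cocycle. By
\ref{algebra} we may assume $d\geqslant2np-1>4n$. By \eqref{divis}, a class that
extends to $D_3$ is $p^r$ times a $1$-cocycle. But $1$-cocycles are annihilated by
$p$.

(b) The class $z$ is a cocycle, so by \ref{algebra} we may assume
$d\geqslant2np-1>6n$. By \eqref{divis}, its extension restricts in $H^d(D_3;\pi)$ to a
class $p^r\omega$. By (a), $\omega$ comes from $D_3/D_1$, and so it determines a
cocycle $z'\in H^{d-1}(T\wedge T;\pi)$. The class $z-p^rz'$ vanishes in
$H^d(D_2;\pi)$, which means that it is a coboundary. Symmetrizing, we may assume
$z'$ is symmetric. Then $pz'$ is a coboundary by \ref{algebra}(c), and so is $z$.
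\end{proof}

\section{Coherence of a Graph}

An \emph{$A_\ell$-map through dimension $j$} is a family of maps
$F_s\colon(J_s\times T^s)^{(j)}\to Z$, $s\leqslant\ell$, that satisfies the conditions
for an $A_\ell$-form.

\begin{lemma}\label{cocycle}
For such a family, the obstruction cochains of the $F_s$ define a cocycle of degree
$j+1$ on $D_\ell$ with coefficients in $\pi_j$. If two $A_\ell$-maps agree through
dimension $j-1$, their difference cochains define a cocycle of degree $j$ on
$D_\ell$.
\end{lemma}

\begin{proof}
The obstruction cochain of $F_s$ is a cocycle on $J_s\times T^s$. On an inner facet,
naturality identifies it with the pullback of the obstruction cochain of
$F_{s-t+1}$.

Consider a $(j+1)$-cell over an outer facet, none of whose coordinates in $T$ is the
vertex. It has at least two factors of positive dimension in the spaces
$J_{s_i}\times T^{s_i}$. Each of these factors therefore has dimension at most $j$.
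The formula $\mu_t(F_{s_1},\dots,F_{s_t})$ is defined on the whole cell, so the
obstruction vanishes there. These two observations give the cocycle condition on
$D_\ell$. The argument for difference cochains is the same, one dimension lower.
\end{proof}

\begin{proposition}\label{graph}
Let $\ell=3$ or $4$ and $j\geqslant3$. Let $Z$ have an $A_\ell$-form, and let
$q\colon Z\to T$ be an $H$-map. Suppose $F$ is an $A_2$-map through dimension $j$ from
$T$ to $Z$, and $qF_1$ is the inclusion of $T^{(j)}$. If $\ell=4$, assume also that
every cocycle in $C^3((\Omega Z)_{j-2})$ lifts to a cocycle in $C^3(\Omega Z)$.

Then $Z$ has an $A_\ell$-form, with the same multiplication, for which $F$ extends to
an $A_\ell$-map through dimension $j$.
\end{proposition}

\begin{proof}
The obstruction $e_3(F)$ is defined over $(T^3)^{(j-1)}$. It determines an element
of $C^3((\Omega Z)_{j-2})$, and this element determines its restriction to the
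$(j-2)$-skeleton. By \ref{post} the element lifts to some $e\in C^3(\Omega Z)$.

Alter $\mu_3$ on $Z$ by $\pm q^*e$. Since $qF_1$ is the inclusion, \ref{obs}(b) shows
that, for the proper sign, $e_3(F)$ becomes zero over $(T^3)^{(j-2)}$. Thus $F_3$
exists through dimension $j$. This finishes the case $\ell=3$.

If $\ell=4$, then \ref{obs}(a), applied before the alteration, gives
$\delta e_3(F)=0$ over $(T^4)^{(j-2)}$. By hypothesis we may choose $e$ to be a
cocycle. Then $\delta q^*e=q^*\delta e=0$, so $o_4(Z)$ is still zero after the
alteration. Choose a new $\mu_4$.

Now $e_4(F)$ is defined over $(T^4)^{(j-2)}$. It determines an element of
$C^4((\Omega^2Z)_{j-3})$, which lifts to $e'\in C^4(\Omega^2Z)$ by \ref{post}.
Altering $\mu_4$ by $\pm q^*e'$ makes $e_4(F)$ zero over $(T^4)^{(j-3)}$. So $F_4$
exists through dimension $j$.
\end{proof}

\begin{proposition}\label{step}
Let $j>2n$, and let $z\in C^2(Z)$ be a symmetric cocycle. If
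$f\colon T\to Z_{j-1}$ satisfies $\delta f=z$ in $C^2(Z_{j-1})$, then $f$ lifts to
$Z_j$.
\end{proposition}

\begin{proof}
The map $(1,-f)\colon T\to T\times_zZ_{j-1}$ is an $H$-map, and $Z\to Z_{j-1}$ is
$j$-connected. So $(1,-f)$ lifts to an $A_2$-map $F$ through dimension $j$ with
target $T\times_zZ$ and first coordinate the inclusion.

Apply \ref{graph} with $\ell=3$ and $q$ the projection. By \ref{cocycle}, the
obstruction class of $F_1$ extends to $D_3$. It vanishes by \ref{div}(a). After a
change on the $j$-cells, $F_1$ therefore extends over $T^{(j+1)}$. Its second
coordinate determines a lift of $-f$ to $Z_j$.
\end{proof}

\chapter{Universal Properties}\label{ch5}

We first solve the equation $\delta f=0$ up to multiples of the cocycles $c_k$. This
gives the extension property of $\wT$ and leads to the definition of $\Phi$. We
then use that extension property to apply Chapter~\ref{ch4} with $\ell=4$.

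\section{The Inductive Construction}

\begin{proposition}\label{solve}
Let $z\in C^2(Z)$ be a symmetric cocycle and $j\geqslant2n$. Suppose
$f'\colon T\to Z_j$ satisfies $\delta f'=z$ in $C^2(Z_j)$. Then there are a lift
$f\colon T\to Z$ of $f'$ and $H$-maps $g_k\colon U_k\to Z$ such that
\[
\delta f=z+\sum_{k\geqslant1}g_kc_k.
\]
We may take $g_k=0$ whenever $2np^k-1\leqslant j$, and also whenever $p^{r+k-1}$
annihilates $\pi_{2np^k-2}$ and $\pi_{2np^k-1}$.
\end{proposition}

\begin{proof}
The sum makes sense by \ref{post}, since $U_k$ is $(2np^k-3)$-connected. Begin with
all $g_k=0$, and suppose the equation has been solved in $Z_{l-1}$, where $l>j$. By
\ref{step}, $f$ lifts to $Z_l$. The error $\delta f-z-\sum g_kc_k$ is then a symmetric
cocycle in $H^l(T\wedge T;\pi_l)$.

By \ref{algebra}, the error has the form $\delta a+y\gamma_k$. The second term is
needed only if $l=2np^k-2$ or $2np^k-1$, and $p^{r+k-1}\pi_l\ne0$. Subtract $a$ from
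$f$. Extend $\bar y$ to an $H$-map on $U_k$ by \ref{facts}(b), and add it to $g_k$.
By \ref{lead}, the equation now holds in $Z_l$. Each $g_k$ changes at most twice, so
we can pass to the limit.
\end{proof}

\begin{lemma}\label{start}
Restriction gives a bijection $[T,Z_{2n}]\to[P^{2n},Z]$, and every map
$T\to Z_{2n}$ is an $H$-map.
\end{lemma}

\begin{proof}
We have $[P^{2n},Z]=[P^{2n},Z_{2n}]$. Restriction is injective because
$P^{2n}\to T$ is $2n$-connected. It is onto because, by \ref{facts}(d), a map from
$P^{2n}$ to an $H$-space extends over $T^{(2n+1)}$.

If $n>1$, then $C^2(Z_{2n})=0$. If $n=1$, this group is $H^2(T\wedge T;\pi_2)$, on
which the transposition acts by $-1$. Since $\delta f$ is symmetric, it vanishes in
either case.
\end{proof}

\begin{proposition}\label{versal}
For every $\alpha\colon P^{2n}\to Z$ there are an extension $f\colon T\to Z$ and
$H$-maps $g_k\colon U_k\to Z$ with
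\begin{equation}\label{pair}
\delta f=\sum_{k\geqslant1}g_kc_k.
\end{equation}
Moreover $\alpha$ extends to an $H$-map $\wT\to Z$.
\end{proposition}

\begin{proof}
The first assertion follows from \ref{start} and \ref{solve}. The $g_k$ add up to a
map $g\colon\prod U_k\to Z$, which is an $H$-map on each finite product. No
$\varprojlim^1$ term arises, because each finite product is a retract of the next.
So $g$ is an $H$-map. By \eqref{pair}, $(x,a)\mapsto f(x)+g(a)$ is an $H$-map on
$\wT$.
\end{proof}

This proves Corollary~E and the first assertion of Theorem~D. Both are now
available for all values of $n$ and $r$.

\section{The Exact Sequence}

\begin{lemma}\label{realize}
For $j>2n$, every $1$-cocycle in $H^j(T;\pi_j)$ is the leading term of an $H$-map
$T\to Z$ annihilated by $p$.
\end{lemma}

\begin{proof}
By \ref{algebra} we may assume that $j=2m-1$ or $2m$ for some $k\geqslant1$. The
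cocycle is then $y\kappa$, where $\kappa\in H^{2m-1}(T;\ZZ/p^N)$ is $p^{N-1}$ times
the projection onto $M_{p^k}$.

Let $T'=T_{2m-1}(p^N)$, and let $\wT'$ be the corresponding space of
\ref{versal}. It has the form $T'\times_{c'}\prod_{l>k}U_l$. Apply \ref{solve} to
the $H$-map $\kappa$ from $T$ to the bottom Postnikov section of $T'$. All the $g_l$
may be taken to be zero: for $l\leqslant k$ by dimension, and for $l>k$ by
\ref{facts}(a). We obtain an $H$-map $\theta\colon T\to T'$ with leading term $\kappa$.

Since $\theta$ annihilates $u$ and $v$, it is zero on reduced mod $p$ homology. The
induced morphism in $\cD$ is therefore divisible by $p$. The leading term of $c'_l$
has order $p$, by \ref{algebra}(c), so its pullback along $\theta\wedge\theta$
vanishes. By \eqref{low}, the cocycle $z_l=c'_l(\theta\wedge\theta)\in C^2(U_l)$ is
trivial in the $(2np^l-1)$-st Postnikov section. Apply \ref{solve} there with
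$f'=0$. Again no $g$ terms are needed, so $z_l=\delta h_l$. Thus
\[
\widetilde\theta=(\theta,(-h_l)_{l>k})\colon T\to\wT'
\]
is an $H$-map with leading term $\kappa$.

We claim that $p\widetilde\theta=0$. It is trivial in the $2m$-th Postnikov section.
If it were nonzero, it would have a nonzero $1$-cocycle as leading term, in a degree
$2np^l-1$ or $2np^l$ with $l>k$. In these degrees $U_l,U_{l+1},\dots$ have no
homotopy, by \eqref{low}. The homotopy of the other factors is annihilated by
$p^{r+l-1}$. This contradicts \ref{algebra}(a).

Finally, extend $\bar y\colon P^{2m}(p^N)\to Z$ to an $H$-map on $\wT'$, by
\ref{versal}. By \ref{lead}, its composite with $\widetilde\theta$ is the required
map.
\end{proof}

\begin{lemma}\label{bound}
If $g\colon U_k\to Z$ is an $H$-map with $p^{N-1}g=0$, then $gc_k=\delta h$ for some
$h\colon T\to Z$ that is trivial in $Z_{2m-3}$.
\end{lemma}

\begin{proof}
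The restriction of $g$ to $P^{2m-1}(p^N)$ factors through the cofiber of $p^{N-1}$,
which is $P^{2m-1}(p^{N-1})\vee P^{2m}(p^{N-1})$. Let $\wT''$ be the space of
\ref{versal} built on $T_{2m-1}(p^{N-1})$, and put
\[
V=T_{2m-2}(p^{N-1})\times\wT''.
\]
By \ref{facts}(b) and \ref{versal}, the map on the cofiber extends to an $H$-map
$V\to Z$. By both existence and uniqueness in \ref{facts}(b), $g$ factors through it
by an $H$-map $g'\colon U_k\to V$.

The space $V$ is $(2m-3)$-connected. For $l\geqslant k$, those of its factors that have
homotopy in degrees $\leqslant2np^l-1$ have exponent dividing $p^{r+l-1}$. So
\ref{solve}, with $j=2m-3$ and $f'=0$, shows that $g'c_k$ is a coboundary. Compose
with $V\to Z$.
\end{proof}

\begin{lemma}\label{welldef}
If $f$ and the $g_k$ satisfy \eqref{pair} and $f$ is null on $P^{2n}$, then
$p^{r+k-1}g_k=0$ for every $k$.
\end{lemma}

\begin{proof}
Let $k$ be the least index for which this fails. Using \ref{bound} to modify $f$, we
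may assume $g_l=0$ for $l<k$. Then $f$ is an $H$-map in $Z_{2m-3}$, and it is
trivial in $Z_{2n}$ by \ref{start}. Subtracting $H$-maps given by \ref{realize}, we
may assume it is trivial in $Z_{2m-3}$.

The fiber of $Z_{2m-1}\to Z_{2m-3}$ is, as an $H$-space,
\[
K=K(\pi_{2m-2},2m-2)\times K(\pi_{2m-1},2m-1).
\]
Indeed, its $k$-invariant vanishes because $p$ is odd, and its multiplication is
unique by connectivity. The map $C^2(K)\to C^2(Z_{2m-1})$ is injective, by the
surjectivity in \ref{post} applied to $\Omega Z$. So \eqref{pair} gives an equation
$\delta f=g_kc_k$ in $C^2(K)$.

Let $y_1,y_2$ be the components of $g_k$ in
$[P^{2m-1}(p^N),Z]=[P^{2m-1}(p^N),K]$. The equation says that $y_1\gamma_k$ and
$y_2\gamma_k$ are coboundaries. By \ref{algebra}(c), $p^{N-1}y_1$ and $p^{N-1}y_2$
vanish. Then $p^{N-1}g_k=0$ by \ref{facts}(b), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
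Given $\alpha\colon P^{2n}\to Z$, choose $f$ and the $g_k$ as in \ref{versal}, and set
\[
\Phi(\alpha)=\bigl(p^{r+k-1}g_k|_{P^{2np^k-1}(p^{r+k})}\bigr)_{k\geqslant1}.
\]
Equation \eqref{pair} is linear. So \ref{welldef} shows that $\Phi$ is well defined,
and it is then additive and natural for $H$-maps.

If $\alpha$ extends to an $H$-map, we may take all $g_k=0$. Conversely, if
$\Phi(\alpha)=0$, then $g_kc_k=\delta h_k$ by \ref{bound}, and $f-\sum h_k$ is an
$H$-map extending $\alpha$.

It remains to identify the kernel of restriction. For $j>2n$, let $Q_j$ be the
$\ZZ/p$-vector space of $1$-cocycles in $H^j(T;\pi_j)$. Choose a basis of $Q_j$ and
apply \ref{realize}. This gives a homomorphism $Q_j\to[T,Z]_H$ that realizes each
element as a leading term. By \ref{post} and \ref{start}, the sum of these
homomorphisms is an isomorphism from $\prod Q_j$ onto the kernel.

By \ref{algebra}, the only nonzero terms occur in pairs
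\[
Q_{2m-1}\oplus Q_{2m}=p^{N-1}\bigl(\Hom(\ZZ/p^N,\pi_{2m-1})\oplus
\Ext(\ZZ/p^N,\pi_{2m})\bigr).
\]
The splitting of the two-stage fiber, as in the proof of \ref{welldef}, identifies
this group with $p^{N-1}\pi_{2m}(Z;\ZZ/p^N)=p_k(\Omega Z)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem D]
For $Z=\wT$, the inclusions $f\colon T\to\wT$ and $g_k\colon U_k\to\wT$ satisfy
\eqref{pair}. The $k$-th component of $\Phi$ is therefore $p^{r+k-1}$ times the
inclusion of $P^{2np^k-1}(p^{r+k})$. It is nonzero on
$\pi_{2np^k-2}(U_k)=\ZZ/p^{r+k}$.
\end{proof}

The same computation applies to $Z=T\times_{c_k}U_k$, for which $p_l(Z)=0$ when
$l\ne k$. Hence the $k$-th obstruction $\beta$ in Gray's tower \eqref{tower} is
nonzero for this space.

\section{$A_4$-Targets and $A_3$-Maps}

We first verify the extra hypothesis of \ref{graph}.

\begin{proposition}\label{collapse}
For $s=2,3$ and every $j$, each cocycle in $C^s((\Omega Z)_j)$ lifts to a cocycle in
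$C^s(\Omega Z)$.
\end{proposition}

\begin{proof}
By induction on $j$, it suffices to lift a cocycle in
$H^j(T^{\wedge s};\pi_j\Omega Z)$. We may assume it has a single type $i$ and a
single weight. Coboundaries lift by \ref{post}. By \ref{algebra}, we are left with a
cocycle $y\kappa$, where $\kappa\in H^d(T^{\wedge s};\ZZ/p^t)$ has type $i$ and
weight $ip^k$, and $t\leqslant r+k$.

By \ref{facts}(a), \eqref{low} and \ref{lift}, $\kappa$ is the leading term of a
cocycle $x\in C^s(\Omega T_{d+1}(p^t))$. The adjoint $P^{d+2}(p^t)\to Z$ of $\bar y$
extends to a map $g\colon T_{d+1}(p^t)\to Z$, by Corollary~E or \ref{facts}(b)
according to the parity of $d$. Since $\Omega g$ is an $H$-map, $(\Omega g)x$ is a
cocycle. Its leading term is $y\kappa$, by \ref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By \ref{start} and \ref{post}, it suffices to lift each $H$-map $T\to Z_{j-1}$, with
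$j>2n$, to an $H$-map $T\to Z_j$. By \ref{step}, it lifts to a map
$f\colon T\to Z_j$. We must show that the symmetric class
$\delta f\in H^j(T\wedge T;\pi_j)$ is a coboundary in the complex
$H^j(T^{\wedge\bullet};\pi_j)$.

Lift $f$ over $T^{(j+1)}$ to $Z$, and let $F_1\colon T^{(j+1)}\to T\times Z$ be its
graph. It has an $A_2$-form through dimension $j$. The obstruction cochain of $F_1$
is zero, and the $Z$-component of the obstruction cochain of $F_2$ represents
$\pm\delta f$.

By Theorem~A, $T\times Z$ is an $A_4$-space. By \ref{collapse} we may apply
\ref{graph} to it with $\ell=4$. Then \ref{cocycle} shows that $\delta f$ extends
to $D_4/D_1$. It is a coboundary by \ref{div}(b).
\end{proof}

\begin{proof}[Proof of Theorem F]
Let $f$ and $g$ be $A_3$-maps that agree on $P^{2n}$. They agree in $Z_{2n}$, by
\ref{start}. Suppose they agree in $Z_{j-1}$, where $j>2n$. Deform $g$, together with
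its form, so that $f=g$ on $T^{(j-1)}$.

The difference between $f_2$ and $g_2$ over $(T^2)^{(j-1)}$ determines an element of
$C^2((\Omega Z)_{j-2})$. It is a cocycle by \ref{obs}(c), since $e_3(f)=e_3(g)=0$.
Lift it to a cocycle by \ref{collapse}, and use the lift to alter $g_2$. This keeps
$e_3(g)=0$, so we can choose a new $g_3$. After a deformation, $f_2$ and $g_2$ agree
through dimension $j-1$.

The difference between $f_3$ and $g_3$ now determines an element of
$C^3((\Omega^2Z)_{j-3})$. Lift it by \ref{post} and alter $g_3$. The two forms then
agree through dimension $j-1$. By \ref{cocycle}, the leading term of $f-g$ in degree
$j$ extends to $D_3$, and by \ref{div}(a) it vanishes. So $f$ and $g$ agree in every
$Z_j$, and they are homotopic by \ref{post}.

For existence, let $Z=\Omega W$ with $W$ an $H$-space. The canonical map from the
fiber $T_{2n}(p^r)$ to $\Omega P^{2n+2}(p^r)$ restricts to the suspension on
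$P^{2n+1}(p^r)$, up to a self-equivalence. Since $W$ is a retract of
$\Omega\Sigma W$, the adjoint of any $\alpha\colon P^{2n}\to\Omega W$ extends to a map
$h\colon T_{2n}(p^r)\to W$. The composite $(\Omega h)E$ extends $\alpha$. It is an
$A_3$-map by \ref{Ap}, because $p-2\geqslant3$.
\end{proof}

\backmatter
\end{document}
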